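# Zariski closures of groups with a positive triple of flags

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sambarino classified the semisimple parts of the Zariski closures of discrete subgroups of split Lie groups that have reductive Zariski closure, minimal limit sets and a positive loxodromic triple. We weaken these hypotheses, determine the whole Lie algebra, and extend the theorem to Θ-positivity. For $\mathfrak{so}(p,q)$ and the four exceptional positive structures we obtain complete lists, and every entry is realised by a surface group. As an application we prove Collier's conjecture that his exceptional components for $\mathrm{SO}(p,p+1)$ consist of Zariski dense representations.

## 1. Introduction

Let $\mathfrak g$ be a simple real Lie algebra. Let $G$ be the group of real points of a linear algebraic group, not necessarily connected, with Lie algebra $\mathfrak g$. We assume that $\mathfrak g$ has a Θ-positive structure in the sense of Guichard–Wienhard [GW], where Θ is a subset of the set Δ of simple restricted roots. There are four types.

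- **(S)** $\mathfrak g$ is split and $\Theta=\Delta$. This is Lusztig's total positivity.
- **(H)** $\mathfrak g$ is Hermitian of tube type and of real rank at least 2.
- **(O)** $\mathfrak g=\mathfrak{so}(p,q)$ with $3\le p<q$.
- **(E)** $\mathfrak g=\mathfrak g(\mathbb K)$ is $\mathfrak f_{4(4)},\mathfrak e_{6(2)},\mathfrak e_{7(-5)},\mathfrak e_{8(-24)}$, for $\mathbb K=\mathbb R,\mathbb C,\mathbb H,\mathbb O$ respectively.

In the last three types, Θ is the set of long simple roots.

Let $\mathcal F$ be the flag variety of type Θ. An element $g\in G$ is *proximal* if it has a fixed point $g_+\in\mathcal F$ at which its derivative has spectral radius less than 1. The *limit set* $\mathbf L_\Lambda$ of a subgroup $\Lambda\subset G$ is the closure of the set of attracting points $g_+$ of its proximal elements. It is *minimal* if every Λ-orbit in it is dense.

### Previous results

In type (S), Sambarino [Sa, Theorem A] assumes three things: the Zariski closure $H$ of Λ is reductive, the limit sets in all minimal flag varieties are minimal, and $\mathbf L_\Lambda$ contains a positive triple of the form $(g_+,x,g_-)$. He lists the possibilities for $[\mathfrak h,\mathfrak h]$. His Theorem B gives the same list for a Levi factor, when there is a boundary map for which every pair of points extends to a positive triple. For Hitchin representations the full Zariski closure was determined by Guichard for $\mathrm{PSL}_d(\mathbb R)$ (see [Sa]) and in [CDPW] for $\mathrm{PSO}_0(p,p)$.

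In type (H), Burger–Iozzi–Wienhard [BIW1, BIW2] showed that Zariski closures of maximal representations are reductive, of tube type and tightly embedded. Hamlet–Pozzetti [HP] listed the tight embeddings, apart from possible exceptions in $\mathfrak e_{7(-25)}$.

In all types, Guichard–Labourie–Wienhard [GLW] showed that positive representations of closed surface groups do not virtually factor through a proper parabolic subgroup. To my knowledge no classification was known in types (O) and (E), even for closed surface groups.

### New results

Consider an $\mathfrak{sl}_2$-triple $(X,Z,Y)$, with $[Z,X]=2X$ and $[X,Y]=Z$. We say that it spans a **positive $\mathfrak{sl}_2$** if $\exp Z$ is proximal, with attracting and repelling points $x^\pm$, and $(x^+,\exp(X)x^-,x^-)$ is a positive triple of flags. A subalgebra is **positive** if it contains a positive $\mathfrak{sl}_2$.

**Theorem A.** *Let $\Lambda\subset G$ be any subgroup whose limit set contains a positive triple, and let $H$ be its Zariski closure. The following are equivalent.*

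- *(a) $H$ is reductive.*
- *(b) $\mathbf L_\Lambda$ is minimal.*
- *(c) Λ normalises no proper parabolic subalgebra of $\mathfrak g$.*
- *(d) $\mathfrak h$ is positive.*

*In that case $\mathfrak h=\mathfrak h_{nc}\oplus\mathfrak k$ is a sum of two ideals. The ideal $\mathfrak h_{nc}$ is positive and semisimple without compact ideals. Its centraliser in $G$, which contains $\exp\mathfrak k$, is compact.*

Some hypothesis is necessary, since a parabolic subgroup of type Θ has limit set $\mathcal F$.

**Theorem B.** *In types (S), (O) and (E), the positive semisimple subalgebras without compact ideals are exactly the following, up to $\operatorname{Aut}(\mathfrak g)$. Here $\mathfrak g_2$ is the split form.*

**(S)** *$\mathfrak g$; a principal $\mathfrak{sl}_2$; the split subalgebras $\mathfrak{sp}_{2n}\subset\mathfrak{sl}_{2n}$, $\mathfrak{so}(n,n+1)\subset\mathfrak{sl}_{2n+1}$, $\mathfrak{so}(n,n-1)\subset\mathfrak{so}(n,n)$, $\mathfrak f_4\subset\mathfrak e_6$; and $\mathfrak g_2$ in $\mathfrak{sl}_7$, $\mathfrak{so}(3,4)$ or $\mathfrak{so}(4,4)$. Moreover $\mathfrak k=0$ in Theorem A.*

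**(O)**
- *the standard $\mathfrak{so}(p,k)$, for $p-1\le k\le q$;*
- *$\mathfrak{sl}_2$, acting irreducibly on $\mathbb R^{p,p-1}$ or on $\mathbb R^{p,p+1}$ and trivially on the orthogonal complement;*
- *if $p=3$, $\mathfrak g_2\subset\mathfrak{so}(3,4)$;*
- *if $p=4$, $\mathfrak g_2\subset\mathfrak{so}(4,3)$ and $\mathfrak{spin}(4,3)\subset\mathfrak{so}(4,4)$.*

**(E)**
- *three classes of $\mathfrak{sl}_2$, principal in $\mathfrak g_2$, $\mathfrak{so}(4,5)$ and $\mathfrak f_{4(4)}$ respectively;*
- *one class of $\mathfrak g_2$;*
- *one class of $\mathfrak{so}(4,k)$ for each $k$ with $3\le k\le 4+\dim\mathbb K$;*
- *one class of $\mathfrak g(\mathbb K')$ for each $\mathbb K'\in\{\mathbb R,\mathbb C,\mathbb H,\mathbb O\}$ with $\dim\mathbb K'\le\dim\mathbb K$.*

The embeddings in type (E) are constructed in §5. The list in type (S) is Sambarino's. Thus his Theorem A holds without minimality, without discreteness, for any positive triple, and for all of $\mathfrak h$. In type (H) we give no new list, but Theorem A and the next two results cover all four types.

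**Corollary C.** *Let Γ be a non-elementary convergence group acting minimally on a compact metrisable space $B$. For example, Γ may be a non-elementary discrete isometry group of a proper Gromov-hyperbolic space, acting on its limit set. Let $\rho:\Gamma\to G$ admit a continuous equivariant map $\xi:B\to\mathcal F$ whose image contains one positive triple. Then $\mathbf L_{\rho(\Gamma)}=\xi(B)$, and $\rho(\Gamma)$ satisfies (a)–(d).*

Compared with [Sa, Theorem B], we need only one triple and no transversality of ξ, and we prove that the Zariski closure is reductive.

For closed surfaces we determine the groups themselves.

**Theorem D.** *A Zariski closed subgroup $H\subset G$ is the Zariski closure of a Θ-positive representation of a closed oriented surface group if and only if $\mathfrak h$ contains a positive $\mathfrak{sl}_2$, say $\mathfrak s$, whose centraliser $Z_H(\mathfrak s)$ meets every Zariski component of $H$. If the component group of such an $H$ has $m$ generators, then $H$ occurs in every genus $\ge m+2$.*

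In particular, every algebra in Theorem B occurs in every genus $\ge2$.

For a closed surface of genus $\mathsf g$, Collier [Co] constructed components $\mathcal X_d$, $0<d\le p(2\mathsf g-2)$, of the $\mathrm{SO}(p,p+1)$-character variety. The last one is the Hitchin component. He conjectured that the others consist of Zariski dense representations [Co, Conjecture 6.7], as was known for $p=2$. They are described in this way in passing in [BP], but I know of no earlier proof for $p\ge3$.

**Corollary E.** *Let $3\le p<q$. A Θ-positive representation of a closed oriented surface group into $\mathrm{SO}(p,q)$ that is irreducible on $\mathbb R^{p,q}$ is Zariski dense, unless $q=p+1$ and it is Hitchin. Consequently Collier's conjecture holds.*

Finally, in type (S) we replace positivity by a Zariski open condition, which is then necessary as well as sufficient (Theorem F in §7).

## 2. Preliminaries

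Gothic letters denote Lie algebras, and $^\circ$ denotes the identity component in the usual topology. An element $A\in\mathfrak g$ is *hyperbolic* if $\operatorname{ad}A$ is diagonalisable over $\mathbb R$. A *Cartan subspace* of an algebraic subalgebra is a maximal abelian subspace consisting of hyperbolic elements.

Fix transverse flags $x^+,x^-\in\mathcal F$, with stabilisers $P^\pm$. Put $L=P^+\cap P^-$ and write $P^+=U\rtimes L$. Each $p\in P^+$ is uniquely $u(p)\ell(p)$, and
$$u(pp')=u(p)\cdot\ell(p)u(p')\ell(p)^{-1}.\tag{1}$$

The *grading element* $Z(x^+,x^-)$ is the central hyperbolic element of $\mathfrak l$ on which the roots in Θ take the value 2. Since Θ is invariant under opposition, $Z(x^-,x^+)=-Z(x^+,x^-)$. Let $\mathfrak g^j$ be its $j$-eigenspace. Then $\mathfrak g^0=\mathfrak l$, and $\mathfrak g^2=\bigoplus_{\alpha\in\Theta}\mathfrak u_\alpha$ generates $\mathfrak u$. Let $\pi:U\to\mathfrak g^2$ be the homomorphism sending $u$ to the $\mathfrak g^2$-component of $\log u$.

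We use the following standard facts about proximality. Let $\exp A$ be the hyperbolic part of $g\in G$.

- $A$ lies in the Lie algebra of every algebraic subgroup containing $g$.
- $g$ is proximal if and only if $\exp A$ is, and they then have the same attracting and repelling points. We call such an $A$ proximal.
- These points are $x^+,x^-$ exactly when $A\in\mathfrak l$ and $\operatorname{ad}A$ is positive on $\mathfrak u$. In that case $\mathfrak p^+$ contains the non-negative eigenspaces of $\operatorname{ad}A$, the centraliser of $A$ lies in $\mathfrak l$, and $x^-$ is the only fixed point of $\exp A$ transverse to $x^+$.

### Positivity

Each $\mathfrak u_\alpha$ contains an open, acute, $L^\circ$-invariant convex cone $C_\alpha$, unique up to sign. Choose signs and put $C=\prod C_\alpha\subset\mathfrak g^2$. The group $\operatorname{Aut}(\mathfrak g)$ is transitive on the choices of $x^\pm$ and of signs. The following facts are from [GW]; see in particular Theorems 1.2–1.6 there.

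**(P1)** The semigroup $U^{\ge0}$ generated by the sets $\exp\overline{C_\alpha}$ is closed and $L^\circ$-invariant, and its only invertible element is 1. It is the closure of its interior $U^{>0}$, which is a semigroup with $\pi(U^{>0})\subset C$. The *diamond* $D=U^{>0}x^-$ is a connected component of the set of flags transverse to both $x^\pm$.

A triple is *positive* if it equals $(x^+,y,x^-)$ with $y\in D$, for some choice of $x^\pm$ and of signs. Positive triples form a permutation-invariant union of components of the space of pairwise transverse triples, and they have compact stabilisers. Positive tuples are those of the form $(x^-,u_1x^-,u_1u_2x^-,\dots,x^+)$ with $u_i\in U^{>0}$.

**(P2)** $L^\circ$ is transitive on $C$. Each $v\in C$ belongs to an $\mathfrak{sl}_2$-triple $(v,Z(x^+,x^-),f)$, and $\exp v\in U^{>0}$. So this *Θ-principal* $\mathfrak{sl}_2$ is positive.

**(P3)** Let $N$ be the unipotent radical of a proper parabolic subgroup of a connected simple Lie group. Suppose $N$ contains a closed semigroup with non-empty interior, invariant under the identity component of a Levi factor, and with no invertible element other than 1. Then that parabolic subgroup defines a positive structure, and the semigroup contains $N^{\ge0}$ for a suitable choice of signs.

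**(P4)** Take a Cartan subspace $\mathfrak a\subset\mathfrak l$, with root spaces $\mathfrak g_\gamma$. In type (S) each $\mathfrak u_\alpha=\mathfrak g_\alpha$ is a line, and we put $\Pi=\Delta$.

In the other types the long root spaces are lines, and $\mathfrak u_\alpha=\mathfrak g_\alpha$ for all $\alpha\in\Theta$ but one. That root, together with $\Delta\setminus\Theta$, forms a base
$$2\varepsilon_1,\quad \delta_1=\varepsilon_2-\varepsilon_1,\quad\dots,\quad\delta_{r-1}=\varepsilon_r-\varepsilon_{r-1}$$
of a root system of type $C_r$. Here $r=2$ in type (O) and $r=3$ in type (E). The space
$$J=\mathfrak u_{2\varepsilon_1}=\bigoplus_{i\le j}\mathfrak g_{\varepsilon_i+\varepsilon_j}$$
is a Euclidean Jordan algebra with this Peirce decomposition, and $C_{2\varepsilon_1}$ is its cone of positive definite elements. Put $\Pi=\Theta\cup\{2\varepsilon_2,\dots,2\varepsilon_r\}$. This is a base of the system of long roots, of type $A_1^r$, $D_p$, $D_4$ in types (H), (O), (E) respectively.

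As for matrices, principal blocks of a positive definite element are positive definite. Such an element can be diagonalised by Gauss elimination, using the groups $\exp\mathfrak g_{\varepsilon_i-\varepsilon_j}$ with $i<j$ [FK, Chapter VI]. In particular, for $\gamma\in\Pi$ the projection of $C$ to $\mathfrak g_\gamma$ is an open ray, whose vectors we call *positive*. A sum of positive vectors, one for each $\gamma\in\Pi$, lies in $C$.

### Dynkin's theorem

We use the following classical result [Dy]. It has long been used to identify monodromy groups; see [FrG, §13].

**Theorem (Dynkin).** *Let $\mathfrak b$ be split simple, with principal subalgebra $\mathfrak s\cong\mathfrak{sl}_2$. The subalgebras strictly between $\mathfrak s$ and $\mathfrak b$ are split simple, and $\mathfrak s$ is principal in them. They are*
$$C_n\subset A_{2n-1},\quad B_n\subset A_{2n}\ (n\ge2),\quad B_{n-1}\subset D_n\ (n\ge4),\quad F_4\subset E_6,\quad G_2\subset A_6,\,B_3,\,D_4.$$
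*There is one subalgebra for each entry, except that $D_4$ contains three of type $B_3$, permuted by the diagram automorphisms fixing $\mathfrak s$.*

The real statement follows from the complex one, because each of these subalgebras is generated by partial sums of the root components of the principal triple.

### Two lemmas

**Lemma 1.** *If $\ell\in L$, $u\in U^{>0}$ and $\ell^{-n}u\ell^n\to1$, then $\ell$ is proximal, with attracting point $x^+$ and repelling point $x^-$.*

*Proof.* Passing to a power, assume $\ell\in L^\circ$. For $v\in C$, the set $B_v=\{w:v\pm w\in\overline C\}$ is a neighbourhood of $0$ in $\mathfrak g^2$. Its diameter is $O(|v|)$, because $\overline C$ is acute. For $v=\pi(u)$, the sets $\operatorname{Ad}(\ell^{-n})B_v=B_{\operatorname{Ad}(\ell^{-n})v}$ therefore shrink to $0$.

So $\operatorname{Ad}\ell^{-1}$ has spectral radius less than 1 on $\mathfrak g^2$, and hence on $\mathfrak u$. The lemma follows because $T_{x^-}\mathcal F\cong\mathfrak u$ and $T_{x^+}\mathcal F\cong\mathfrak u^*$. ∎

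**Lemma 2.** *A positive $\mathfrak{sl}_2$ has compact centraliser in $G$ and lies in no proper parabolic subalgebra.*

*Proof.* The centraliser fixes the positive triple $(x^+,\exp(X)x^-,x^-)$. A semisimple subalgebra of a proper parabolic subalgebra lies in a Levi factor, and so commutes with a non-zero hyperbolic element. ∎

## 3. Reductive subgroups inherit a positive structure

**Proposition 3.** *Let $H\subset G$ be a reductive algebraic subgroup. Let $(x^+,y,x^-)$ be a positive triple of attracting points of proximal elements of $H$, and choose signs so that $y\in D$.*

1. *The subalgebras $\mathfrak h\cap\mathfrak p^\pm$ are opposite parabolic subalgebras of $\mathfrak h$. Let $N$ be the unipotent radical of $H\cap P^+$, and put $M=H\cap L$. Then*
$$\Omega=\{n\in N:nx^-\in D\}$$
*is a non-empty connected open semigroup. Its closure has no invertible element other than 1.*
2. *$\mathfrak h=\mathfrak h_{nc}\oplus\mathfrak k$, where $\mathfrak h_{nc}$ is semisimple without compact ideals and the ideal $\mathfrak k$ fixes the triple. The subalgebra $\mathfrak h\cap\mathfrak p^+$ defines a positive structure on each simple ideal of $\mathfrak h_{nc}$, with cones whose exponentials lie in $\overline\Omega$.*
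3. *Let $C_H$ be the product of these cones, and $Z$ the sum of the grading elements of these ideals. Every $X\in C_H$ satisfies $\exp X\in\Omega$ and belongs to a triple $(X,Z,Y)$ in $\mathfrak h_{nc}$ spanning a positive $\mathfrak{sl}_2$ of $\mathfrak g$. Every hyperbolic $A\in\mathfrak m$ that is positive on $\mathfrak n$, such as $Z$, is proximal with attracting and repelling points $x^\pm$.*
4. *Let $H_{nc}$ be the connected subgroup with Lie algebra $\mathfrak h_{nc}$. Then $\mathbf L_H=H_{nc}x^+$, and $H_{nc}$ is transitive on transverse pairs in $\mathbf L_H$.*

*Proof.* **Step 1: opposite parabolics.** Let $A\in\mathfrak h$ be proximal with attracting point $x^+$, and put $Q=(H\cap P^+)^\circ$. Then $\mathfrak q$ contains the non-negative eigenspaces of $\operatorname{ad}A$ on $\mathfrak h$, so it is parabolic in $\mathfrak h$. The same holds for the stabiliser of any attracting point of $H$.

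Let $z$ be a flag transverse to $x^+$ whose stabiliser in $\mathfrak h$ is parabolic. Two parabolic subalgebras of $\mathfrak h$ share a Cartan subspace of $\mathfrak h$, and the Cartan subspaces of $\mathfrak q$ are $Q$-conjugate [BT1]. So some $Q$-conjugate of $A$ fixes $z$. By transversality, $z$ is its repelling point. Thus all such flags $z$ lie in one $Q$-orbit.

In particular we may assume that $A$ has repelling point $x^-$, and we have $y\in Qx^-$. By [Mo] there is a Cartan involution θ of $\mathfrak g$ preserving $\mathfrak h$. Conjugating θ by $H^\circ$, we arrange $\theta A=-A$. Then θ exchanges $\mathfrak p^+$ and $\mathfrak p^-$, so the parabolic subalgebras $\mathfrak h\cap\mathfrak p^\pm$ are opposite. Hence $Q=NM^\circ$ and $y\in Qx^-=Nx^-$.

**Step 2: the semigroup.** We have $\Omega=\{n\in N:u(n)\in U^{>0}\}$, which is open, non-empty and $M^\circ$-invariant. Since $N$ is connected, $\ell(N)\subset L^\circ$. So Ω is a semigroup by (1).

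If $n$ and $n^{-1}$ lie in $\overline\Omega$, then (1) shows that $u(n)$ is invertible in $U^{\ge0}$. Hence $n\in N\cap L=\{1\}$.

For $t>0$ let $c_t$ be conjugation by $\exp((\log t)Z)$, where $Z\in\mathfrak m$ is the grading element of $\mathfrak h\cap\mathfrak p^\pm$ in $[\mathfrak h,\mathfrak h]$. Extend continuously by $c_0(n)=1$. Then $t\mapsto c_{1-t}(\omega)c_t(\omega')$ joins any $\omega,\omega'\in\Omega$ within Ω. This proves (1) of the proposition, and shows that $1\in\overline\Omega$.

**Step 3: the positive structure.** Let $\mathfrak h_i$ be the simple ideals of $\mathfrak h$ with $\mathfrak n_i=\mathfrak n\cap\mathfrak h_i\ne0$, and let $\mathfrak h_{nc}$ be their sum. Let $\mathfrak k$ be the sum of the centre and the other simple ideals. Then $\mathfrak k\subset\mathfrak m$, and $\mathfrak k$ commutes with $N$. So $\mathfrak k$ fixes $x^+$, $x^-$ and $y$.

Conjugation by suitable elements of $M^\circ$ contracts all $N_j$ with $j\neq i$ and fixes $N_i$. Hence $\overline\Omega\cap N_i$ contains the projection of Ω to $N_i$, which is open. So (P3) applies to $\overline\Omega\cap N_i$. This proves (2), and shows that the open set $N^{>0}=\prod N_i^{>0}$ lies in $\overline\Omega$.

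Let $n\in N^{>0}$. The set $n(N^{>0})^{-1}$ is a neighbourhood of 1, so it meets Ω. Thus the open set $\Omega^{-1}n$ meets $\overline\Omega$, and therefore meets Ω. So $n\in\Omega\Omega\subset\Omega$. By (P2), $\exp X\in\Omega$ for every $X\in C_H$.

**Step 4: proximal elements.** Let $A'\in\mathfrak m$ be hyperbolic and positive on $\mathfrak n$, and let $\omega\in\Omega$. Then $e^{-nA'}\omega e^{nA'}\to1$, so $e^{-nA'}u(\omega)e^{nA'}\to1$. By Lemma 1, $A'$ is proximal with attracting and repelling points $x^\pm$. Together with (P2) for the $\mathfrak h_i$, this proves (3).

Any proximal element of $\mathfrak h$ is $H^\circ$-conjugate to some $A'\in\mathfrak m$ that is non-negative on $\mathfrak n$. For $t>0$, the attracting point of $A'+tZ$ is $x^+$. Attracting points depend continuously on proximal elements, so $A'$ also has attracting point $x^+$.

The attracting points of $H$ therefore form the orbit $H^\circ x^+=H_{nc}x^+$. This orbit is compact, so it equals $\mathbf L_H$. By Step 1, its points transverse to $x^+$ form the orbit $Nx^-$. This proves (4). ∎

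## 4. Proof of Theorem A and Corollary C

**Lemma 4.** *Let $\mathcal M\subset\mathcal F$ be a minimal closed Λ-invariant set. Suppose it contains a positive triple, and also the attracting and repelling points $g_\pm$ of some proximal $g\in\Lambda$. Then Λ normalises no proper parabolic subalgebra.*

*Proof.* Let $\mathfrak r$ be a parabolic subalgebra normalised by Λ. Let $w$ span the line $\bigwedge^{\dim\mathfrak r}\mathfrak r$ in $V=\bigwedge^{\dim\mathfrak r}\mathfrak g$.

For transverse flags $x,x'$, let $V_x^{\ge j}$ be the sum of the eigenspaces of $Z(x,x')$ in $V$ with eigenvalue at least $j$. It is invariant under the stabiliser of $x$, so it does not depend on $x'$. The sets $\{x:w\in V_x^{\ge j}\}$ are closed and Λ-invariant. By minimality,
$$o(x)=\max\{j:w\in V_x^{\ge j}\}$$
is constant on $\mathcal M$.

Let $\exp A$ be the hyperbolic part of $g$. Then $A$ normalises $\mathfrak r$, so $A\in\mathfrak r$. Choose a Cartan subspace of $\mathfrak r$ containing $A$. It is a Cartan subspace of $\mathfrak g$, and it fixes $g_\pm$, so it contains $Z(g_+,g_-)$. Hence $w$ is an eigenvector of $Z(g_+,g_-)$, say with eigenvalue $j$. Then $o(g_+)=j$ and $o(g_-)=-j$. So $o=0$ on $\mathcal M$.

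For any transverse $x,x'\in\mathcal M$ we now have
$$w\in V_x^{\ge0}\cap V_{x'}^{\ge0}=\ker Z(x,x').$$
This means that $Z(x,x')$ normalises $\mathfrak r$, hence lies in $\mathfrak r$, and has trace zero on $\mathfrak r$.

Take a positive triple $(x^+,ux^-,x^-)$ in $\mathcal M$, with $u\in U^{>0}$. Put $Z_0=Z(x^+,x^-)$ and $v=\pi(u)\in C$. Both $Z_0$ and $\operatorname{Ad}(u)Z_0=Z(x^+,ux^-)$ lie in $\mathfrak r$. So $\mathfrak r=\bigoplus\mathfrak r^j$ is graded, and it contains the degree 2 component of $\operatorname{Ad}(u)Z_0$, which is $-2v$.

Let $(v,Z_0,f)$ be the triple of (P2). For $j>0$ the map $(\operatorname{ad}v)^j:\mathfrak g^{-j}\to\mathfrak g^j$ is bijective, so $\dim\mathfrak r^{-j}\le\dim\mathfrak r^j$. Since $Z_0$ has trace zero on $\mathfrak r$, equality holds for all $j$. In particular $(\operatorname{ad}v)^2\mathfrak r^{-2}=\mathfrak r^2$. As $(\operatorname{ad}v)^2f=-2v$, we get $f\in\mathfrak r$.

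So $\mathfrak r$ contains a positive $\mathfrak{sl}_2$, and $\mathfrak r=\mathfrak g$ by Lemma 2. ∎

**Proof of Theorem A.** Assume (a). Positivity is open, so there is a positive triple of attracting points of elements of Λ. Proposition 3 and Lemma 2 give (d) and the final assertions.

Still assuming (a), let $x\in\mathbf L_\Lambda$ and let $g\in\Lambda$ be proximal. By Proposition 3(4), $g_+\in Hx$. So the Zariski open set of $h\in H$ with $hx$ transverse to $g_-$ is non-empty, and it contains some $\lambda\in\Lambda$. Then $g^n\lambda x\to g_+$. This proves (b).

Lemma 4 gives (b) ⇒ (c). A parabolic subalgebra normalised by Λ contains $\mathfrak h$, so Lemma 2 gives (d) ⇒ (c). Finally, if the unipotent radical of $H$ is non-trivial, then $H$ normalises the proper parabolic subalgebra canonically attached to it by Borel–Tits [BT2]. So (c) ⇒ (a). ∎

**Proof of Corollary C.** The pairs $(\gamma_+,\gamma_-)$ of fixed points of loxodromic elements of Γ are dense in $B\times B$ [Tu]. Since positivity is open, there are a loxodromic γ and $b\in B$ with
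$$(\xi(\gamma_+),\xi(b),\xi(\gamma_-))=(x^+,ux^-,x^-),\qquad u\in U^{>0}.$$
Then $\rho(\gamma)\in L$. From $\gamma^{-n}b\to\gamma_-$ we get $\rho(\gamma)^{-n}u\rho(\gamma)^n\to1$. By Lemma 1, $\rho(\gamma)$ is proximal with attracting and repelling points $\xi(\gamma_\pm)$.

The set $\xi(B)$ is minimal and meets $\mathbf L_{\rho(\Gamma)}$, so it is contained in $\mathbf L_{\rho(\Gamma)}$. Lemma 4 applied to $\xi(B)$ gives (c). Theorem A gives the other conditions, and (b) gives $\xi(B)=\mathbf L_{\rho(\Gamma)}$. ∎

## 5. The classification

Outside type (S), a positive $\mathfrak{sl}_2$ need not be Θ-principal, because $X$ can have a component in $\mathfrak l$. We first control this component.

**Lemma 5.** *Let $(X,Z,Y)$ span a positive $\mathfrak{sl}_2$, with attracting and repelling points $x^\pm$ and with $\exp(X)x^-\in D$. Choose $\mathfrak a\ni Z$ and Δ so that $Z$ is dominant. For each $\alpha\in\Theta$, the $\mathfrak g_\alpha$-component $X_\alpha$ of $X$ is positive, and $\alpha(Z)=2$. In type (S) the triple is therefore principal.*

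*In the other types put $z_i=\varepsilon_i(Z)$, so that $1=z_1\le\dots\le z_r$, and let $I=\{i:z_i=1\}$. Then*
$$X=X_0+X_J+\sum_{\alpha\in\Theta\setminus\{2\varepsilon_1\}}X_\alpha,$$
*where $X_0\in\mathfrak l$ and $X_J$ is positive definite in the $I\times I$ block of $J$. Moreover:*

*(∗) For each $j\notin I$ there is an $i$ such that $X$ has a non-zero component in $\mathfrak g_{\varepsilon_j-\varepsilon_i}$. In particular $z_j=z_i+2$.*

*In all types, the eigenvalues of $\operatorname{ad}Z$ are even.*

*Proof.* We have $X\in\mathfrak p^+$. Let $X_0,X_2$ be its components in $\mathfrak g^0,\mathfrak g^2$. Computing in $P^+/[U,U]=\mathfrak g^2\rtimes L$ gives
$$v:=\pi(u(\exp X))=\sum_{k\ge0}\frac{(\operatorname{ad}X_0)^kX_2}{(k+1)!}\in C.$$
The $k$-th term has $Z$-weight $2k+2$. Since $X_0$ has weight 2 and $Z$ is dominant, only positive roots occur in $X_0$. So the terms with $k\ge1$ have no component in a simple root space. Hence $X$ and $v$ have the same component in $\mathfrak g_\alpha$ for $\alpha\in\Theta$. This component is positive, and so $\alpha(Z)=2$.

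It follows that $Z$ has weights at least 4 on $\mathfrak g^j$ for $j\ge4$, so $X=X_0+X_2$. The $J$-component of $X_2$ is the weight 2 part of the $J$-component of $v$. This is its $I\times I$ block, which is positive definite.

Suppose (∗) fails for some $j\notin I$. Then $\bigoplus_{a,b\ne j}\mathfrak g_{\varepsilon_a+\varepsilon_b}$ contains $X_J$ and is stable under $\operatorname{ad}X_0$. So $v$ has no component in $\mathfrak g_{2\varepsilon_j}$, contradicting $v\in C$.

By (∗) all $z_j$ are odd integers. So all simple roots take even values on $Z$. ∎

Theorem B in type (S) now follows from Dynkin's theorem and (P2). Also $\mathfrak k=0$, because a principal $\mathfrak{sl}_2$ has zero centraliser in $\mathfrak g$.

**For the rest of this section, $\mathfrak g$ has type (O) or (E).** Let $\mathfrak d\supset\mathfrak a$ be the subalgebra generated by the long root spaces. We recall the standard models; for type (E) see [Ba, BS].

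In type (O), $\mathfrak d=\mathfrak{so}(p,p)$ and
$$\mathfrak g=\mathfrak d\oplus(\mathbb R^{p,p}\otimes\mathbb R^{q-p})\oplus\mathfrak{so}(q-p).$$
The middle term is the sum of the short root spaces. The group $T=\mathrm O(q-p)$ fixes $\mathfrak d$ pointwise and is transitive on the unit vectors of $\mathfrak g_{\delta_1}$.

In type (E), $\mathfrak d=\mathfrak{so}(4,4)$, and we use three facts.

- The root spaces of $\delta_1$, $\delta_2$, $\delta_1+\delta_2$ are copies of $\mathbb K$, and the bracket of the first two is the multiplication of $\mathbb K$.
- The triality group $T=(\mathbb Z/2)^2$, $\mathrm U(1)^2$, $\mathrm{Sp}(1)^3$ or $\mathrm{Spin}(8)$ acts on $\mathfrak g$, fixing $\mathfrak d$ pointwise. It is transitive on pairs of unit vectors in $\mathfrak g_{\delta_1}\times\mathfrak g_{\delta_2}$, and the stabiliser of $(1,1)$ induces $\operatorname{Aut}(\mathbb K)^\circ$.
- The root groups of $\pm\delta_i$ generate a copy of $\mathrm{SL}_2(\mathbb K)$, meaning $\mathrm{Spin}(1,9)$ when $\mathbb K=\mathbb O$. This group is transitive on $\mathbb K^2\setminus\{0\}$.

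### Normal forms

Consider the following bases Ψ of $\mathfrak a^*$. In type (E) write $\Theta=\{\alpha,2\varepsilon_1\}$. Let $Z_\Psi\in\mathfrak a$ be the element on which all roots of Ψ take the value 2.

| Ψ | Dynkin type | $(\varepsilon_i(Z_\Psi))_i$ |
|---|---|---|
| Π | $D_p$ or $D_4$ | $(1,1)$ or $(1,1,1)$ |
| Δ | $B_p$ or $F_4$ | $(1,3)$ or $(1,3,5)$ |
| $\Xi=\{2\varepsilon_1,\alpha,2\varepsilon_2,\delta_2\}$, type (E) only | $B_4$ | $(1,1,3)$ |

Call $X=\sum_{\gamma\in\Psi}X_\gamma$ **Ψ-normal** if each $X_\gamma\in\mathfrak g_\gamma$ is non-zero, and is positive when $\gamma\in\Pi$.

Complete each $X_\gamma$ to an $\mathfrak{sl}_2$-triple $(X_\gamma,\gamma^\vee,Y_\gamma)$ with $Y_\gamma\in\mathfrak g_{-\gamma}$. No difference of two elements of Ψ is a root, so these triples satisfy the Serre relations. They generate a split simple subalgebra $\mathfrak b(X)$ with Cartan subalgebra $\mathfrak a$ and base Ψ. Its root system contains all the long roots of $\mathfrak g$; for Ξ, note that $B_4$ and $F_4$ both have 24 long roots. Hence $\mathfrak d\subset\mathfrak b(X)$.

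The elements $X$ and $Z_\Psi$ belong to a principal $\mathfrak{sl}_2$ of $\mathfrak b(X)$, which we call $\mathfrak s_\Psi$.

**Lemma 6.** *The subalgebra $\mathfrak s_\Psi$ is positive, and its $\operatorname{Aut}(\mathfrak g)$-class depends only on Ψ.*

*Proof.* The element $Z_\Psi$ is positive on $\mathfrak u$, so it is proximal with attracting and repelling points $x^\pm$. For $t>0$, each $\exp(tX_\gamma)$ lies in the closed semigroup $U^{\ge0}L^\circ$. By the Lie product formula so does $\exp X$. Hence $\exp(X)x^-\in\overline D$.

The orbit of $x^+$ under the corresponding $\mathrm{SL}_2(\mathbb R)$ is a projective line containing $x^-$. By double transitivity, its points are pairwise transverse. So $\exp(X)x^-\in D$, by (P1).

Any two Ψ-normal elements are conjugate under $T\exp\mathfrak a$, which gives the second assertion. ∎

The next lemma is the converse. It keeps track of a split torus, which is what allows us to treat larger subalgebras.

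**Lemma 7.** *In the situation of Lemma 5, let $\mathfrak a_1\subset\mathfrak a$ be a subspace containing $Z$ such that the distinct $\mathfrak a_1$-weights occurring in $X$ are linearly independent. Then some element of $L^\circ$ fixes $Z$, carries $\mathfrak a_1$ into $\mathfrak a$, and makes $X$ Ψ-normal for one of the sets Ψ above.*

*Proof.* Lemma 5 continues to apply after conjugation by any element of $L^\circ$ fixing $Z$. Unipotent elements of $L$ fix the lines $\mathfrak g_\alpha$, $\alpha\in\Theta\setminus\{2\varepsilon_1\}$, pointwise.

Let a bar denote restriction to $\mathfrak a_1$. If $i,j\in I$ and $\bar\varepsilon_i\ne\bar\varepsilon_j$, then $2\bar\varepsilon_i$ and $2\bar\varepsilon_j$ are distinct weights of $X$. Their average is then not a weight of $X$, so
$$X\text{ has no component in }\mathfrak g_{\varepsilon_i+\varepsilon_j}.\tag{2}$$
By (∗), the following cases for $z=(z_i)$ are exhaustive.

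*Case $z=(1,1)$ or $(1,1,1)$.* Here $X_0=0$. By (2), $X_J$ is block diagonal, with blocks given by equality of the $\bar\varepsilon_i$. Gauss elimination within the blocks uses only root groups that centralise $\mathfrak a_1$. It makes $X$ Π-normal.

*Case $z=(1,3)$ or $(1,3,5)$.* The roots taking the value 2 on $Z$ are the simple roots. They all occur in $X$, by Lemma 5. So $X$ is Δ-normal.

*Case $z=(1,3,3)$.* Here $X_0\in\mathfrak g_{\varepsilon_2-\varepsilon_1}\oplus\mathfrak g_{\varepsilon_3-\varepsilon_1}\cong\mathbb K^2$. The group $\mathrm{SL}_2(\mathbb K)$ of $\delta_2$ fixes $Z$ and can move $X_0$ into the first summand. This contradicts (∗) for $j=3$, so the case does not occur.

*Case $z=(1,1,3)$.* Here $0\ne X_0\in\mathfrak g_{\varepsilon_3-\varepsilon_1}\oplus\mathfrak g_{\varepsilon_3-\varepsilon_2}\cong\mathbb K^2$.

Suppose first that $\bar\varepsilon_1=\bar\varepsilon_2$. Then the group $\mathrm{SL}_2(\mathbb K)$ of $\delta_1$ centralises $\mathfrak a_1$. Use it to move $X_0$ into $\mathfrak g_{\delta_2}$. Then diagonalise $X_J$ using $\exp\mathfrak g_{-\delta_1}$, which fixes $\mathfrak g_{\delta_2}$ pointwise. The result is Ξ-normal.

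Suppose now that $\bar\varepsilon_1\ne\bar\varepsilon_2$. Then $X_J$ is diagonal by (2). If both components of $X_0$ were non-zero, then
$$2(\bar\varepsilon_3-\bar\varepsilon_1)-2(\bar\varepsilon_3-\bar\varepsilon_2)=(2\bar\varepsilon_2)-(2\bar\varepsilon_1)$$
would be a linear relation among weights of $X$. It is non-trivial, because the weight $2\bar\varepsilon_2$ has even coefficient on the left and odd coefficient on the right. So only one component is non-zero. After applying, if necessary, a representative in $L^\circ$ of the reflection in $\delta_1$, the element $X$ is Ξ-normal. ∎

### Subalgebras containing the long roots

**Lemma 8.** *Up to $\operatorname{Aut}(\mathfrak g)$, the semisimple subalgebras $\mathfrak h\supset\mathfrak d$ without compact ideals are the following, with one class for each entry.*

- *Type (O): the standard $\mathfrak{so}(p,k)$ with $p\le k\le q$.*
- *Type (E): $\mathfrak{so}(4,k)$ with $4\le k\le4+\dim\mathbb K$, and $\mathfrak g(\mathbb K')$ with $\dim\mathbb K'\le\dim\mathbb K$.*

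*Proof.* Such an $\mathfrak h$ has $\mathfrak a$ as a Cartan subspace. It is generated by its root spaces $E_\gamma=\mathfrak h\cap\mathfrak g_\gamma$.

In type (O), the intersection of $\mathfrak h$ with $\mathbb R^{p,p}\otimes\mathbb R^{q-p}$ is a $\mathfrak d$-submodule. Since $\mathbb R^{p,p}$ is absolutely irreducible, it equals $\mathbb R^{p,p}\otimes E$ for a subspace $E$. Hence $\mathfrak h=\mathfrak{so}(\mathbb R^{p,p}\oplus E)$.

In type (E), the Weyl group of $\mathfrak d$ has three orbits on the short roots, represented by $\delta_1$, $\delta_2$ and $\delta_1+\delta_2$. The reflection in a root of one orbit exchanges the other two orbits. So the root system of $\mathfrak h$ is $D_4$, one of three conjugate copies of $B_4$, or $F_4$.

In the $D_4$ case, $\mathfrak h=\mathfrak d$. In the $B_4$ case, the corresponding root spaces of $\mathfrak g$ generate a simple algebra of restricted type $B_4$ with multiplicities $1$ and $\dim\mathbb K$. This algebra is $\mathfrak{so}(4,4+\dim\mathbb K)$, and we apply the result for type (O) inside it.

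In the $F_4$ case, the spaces $E_{\delta_1},E_{\delta_2},E_{\delta_1+\delta_2}\subset\mathbb K$ have the same dimension. They determine $\mathfrak h$, by the action of the Weyl group of $\mathfrak d$. Using $T$, assume that the first two contain 1. Since $E_{\delta_1}E_{\delta_2}\subset E_{\delta_1+\delta_2}$, all three equal one unital subalgebra $\mathbb K'$ of $\mathbb K$. Unital subalgebras of equal dimension are conjugate under $\operatorname{Aut}(\mathbb K)^\circ$. So there is at most one class for each value of $\dim\mathbb K'$.

Each class occurs in the standard chain $\mathfrak f_{4(4)}\subset\mathfrak e_{6(2)}\subset\mathfrak e_{7(-5)}\subset\mathfrak e_{8(-24)}$. Indeed, these algebras share a Cartan subspace and a restricted root system, hence also the long root spaces. ∎

### Proof of Theorem B in types (O) and (E)

Let $\mathfrak h$ be positive and semisimple without compact ideals. It is the Lie algebra of a reductive algebraic subgroup $H$. A positive $\mathfrak{sl}_2$ in $\mathfrak h$ supplies a positive triple of attracting points, so Proposition 3 applies, with $\mathfrak h=\mathfrak h_{nc}$.

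Choose a Cartan subspace $\mathfrak a_1$ of $\mathfrak m$; it contains $Z$. Let $\Pi_H$ be the union of the sets Π attached by (P4) to the simple ideals of $\mathfrak h$. It is a basis of $\mathfrak a_1^*$. Take $X\in C_H$ to be a sum of positive root vectors, one for each element of $\Pi_H$. Let $\mathfrak s$ be the resulting positive $\mathfrak{sl}_2$.

Let $\mathfrak h'$ be the subalgebra generated by $\mathfrak s$ and $\mathfrak a_1$. It is generated by the root lines of $\pm\Pi_H$, so it is split semisimple with base $\Pi_H$.

Extend $\mathfrak a_1$ to a Cartan subspace $\mathfrak a$ of $\mathfrak g$ and apply Lemma 7. After conjugation, $X$ is Ψ-normal and
$$\mathfrak s=\mathfrak s_\Psi\subset\mathfrak h'\subset\mathfrak b(X).$$
By Dynkin's theorem $\mathfrak h'$ is simple, so the diagram of $\Pi_H$ is connected. Hence $\mathfrak h$ is simple, and its positive structure is not of type (H). Two cases remain.

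**The positive structure of $\mathfrak h$ has type (O) or (E).** Then $\mathfrak h'$ has type $D_n$ with $n\ge3$, where $D_3=A_3$. These types do not occur as proper subalgebras in Dynkin's theorem. So $\mathfrak h\supset\mathfrak h'=\mathfrak b(X)\supset\mathfrak d$, and Lemma 8 applies.

**The positive structure of $\mathfrak h$ has type (S).** Then $\mathfrak h=\mathfrak h'$. If $\mathfrak h=\mathfrak b(X)$, Lemma 8 applies again. Otherwise Dynkin's theorem leaves the following possibilities:

- $\mathfrak h=\mathfrak s_\Psi$;
- $\Psi=\Delta$ has type $B_3$, and $\mathfrak h=\mathfrak g_2\subset\mathfrak{so}(3,4)$;
- $\Psi=\Pi$ has type $D_n$, and $\mathfrak h\subset\mathfrak d$ has type $B_{n-1}$, or type $G_2$ with $n=4$.

It remains to identify these subalgebras up to conjugacy. The Weyl group of $\mathfrak l$ permutes the roots $2\varepsilon_i$ arbitrarily. Its representatives in $L^\circ$ normalise $\mathfrak d$ and preserve positivity of root vectors. After correction by $\exp\mathfrak a$, they fix $\mathfrak s_\Pi$. In type (E) they therefore permute the three subalgebras of type $B_3$ transitively. In type (O) with $p=4$, they exchange the two spin copies.

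In type (O), $\mathfrak s_\Pi$ acts on $\mathbb R^{p,q}$ with one irreducible summand of dimension $2p-1$, and trivially on its orthogonal complement. That complement contains $\mathbb R^{0,q-p}$, and it is definite by Lemma 2. So the irreducible summand has signature $(p,p-1)$. This identifies the standard subalgebra of type $B_{p-1}$ as $\mathfrak{so}(p,p-1)$, which contains $\mathfrak g_2$ when $p=4$. The subalgebra $\mathfrak s_\Delta$ is principal in $\mathfrak{so}(p,p+1)$.

We have obtained the stated lists. The subalgebras $\mathfrak s_\Psi$ are pairwise non-conjugate, since the dominant elements $Z_\Psi$ are distinct and the restricted diagram has no symmetry. Conversely, every listed algebra contains some $\mathfrak s_\Psi$, and so is positive by Lemma 6. ∎

## 6. Surface groups

Let Γ be the fundamental group of a closed oriented surface of genus $\mathsf g\ge2$. A representation $\rho:\Gamma\to G$ is *Θ-positive* if some equivariant map $\xi:\partial\Gamma\to\mathcal F$ sends cyclically ordered tuples to positive tuples. By [GLW], such representations are Anosov, ξ can be taken continuous, and they form an open subset of $\operatorname{Hom}(\Gamma,G)$. For disconnected $G$, apply this to the finite index normal subgroup $\rho^{-1}(G^\circ)$. Its Anosov boundary map is unique, hence Γ-equivariant.

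### Proof of Theorem D

**Necessity.** Let ρ be Θ-positive, with Zariski closure $H$. By Corollary C, $H$ is reductive and $\xi(\partial\Gamma)=\mathbf L_{\rho(\Gamma)}\subset\mathbf L_H$. Apply Proposition 3 to a triple of attracting points $(x^+,y,x^-)=(\xi(a),\xi(b),\xi(c))$. Let $\mathfrak s$ be spanned by $(X,Z,Y)$ with $X\in C_H$. We prove that
$$\rho(\Gamma)\subset H_{nc}\,Z_H(\mathfrak s).\tag{3}$$
This suffices, because $\rho(\Gamma)$ meets every Zariski component of $H$.

Let $\gamma\in\Gamma$. It preserves the orientation of $\partial\Gamma$, so there is a path $(a_t,b_t,c_t)$ of distinct triples from $(a,b,c)$ to $\gamma(a,b,c)$. By Proposition 3(4), we can write $(\xi(a_t),\xi(c_t))=h_t(x^+,x^-)$ for a path $h_t$ in $H_{nc}$ with $h_0=1$. The path $h_t^{-1}\xi(b_t)$ is transverse to $x^\pm$ and starts in $D$, so it stays in $D$.

Hence $\kappa=h_1^{-1}\rho(\gamma)$ lies in $H\cap L$ and preserves $D$. It therefore fixes $Z$ and normalises Ω. It permutes the cones of $\mathfrak h_{nc}$ up to sign. All the signs are $+$, because $\overline\Omega$ has no non-trivial invertible element. So κ preserves $C_H$.

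By (P2) there is $m\in(H_{nc}\cap L)^\circ$ such that $m^{-1}\kappa$ fixes $X$. It also fixes $Z$, and hence $Y$. This proves (3).

**Sufficiency.** The group $H$ is reductive, by Theorem A with $\Lambda=H$. Let $(X,Z,Y)$ span $\mathfrak s$, and let $\tau:\mathrm{SL}_2(\mathbb R)\to H$ integrate this triple, with image $S$. Let $\rho_0$ be the composition of τ with a lift of a Fuchsian representation.

Conjugating by $\exp(\mathbb RZ)$ shows that $u(\exp tX)\in U^{>0}$ for all $t>0$. By (1),
$$u(\exp(t+t')X)\in u(\exp tX)\,U^{>0}\qquad(t,t'>0).$$
So the circle $Sx^+$ is positive, and $\rho_0$ is Θ-positive.

Let $a_i,b_i$ be standard generators of Γ, with $\prod a_ib_ia_i^{-1}b_i^{-1}=1$. Let $R=Z_H(Z)$. This is a reductive group, and it centralises the image under τ of the diagonal subgroup. Choose $s_i\in S$ such that $s_i^{-1}\rho_0(a_i)s_i$ lies in that image. For any $r_1,\dots,r_{\mathsf g}\in R$, the formulas
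$$\rho(a_i)=\rho_0(a_i),\qquad\rho(b_i)=\rho_0(b_i)\,s_ir_is_i^{-1}$$
leave each commutator unchanged. So they define a representation into $H$. Its Zariski closure contains $S$, because $\rho_0(a_1)$ and $\rho_0(a_2)$ generate a non-elementary subgroup of $S$. It therefore contains every $r_i$.

If all $r_i$ lie in $Z_H(\mathfrak s)$, which fixes $Sx^+$ pointwise, then ρ has the same boundary map as $\rho_0$ and is positive. Choose $r_3,\dots,r_{\mathsf g}\in Z_H(\mathfrak s)$ generating the component group of $H$. By openness, ρ is positive for all $r_1,r_2\in R^\circ$ close to 1.

Choose $r_1$ close to 1 generating a Zariski dense subgroup of a maximal torus of $R$, by avoiding the kernels of its non-trivial characters. Let $\mathfrak t$ be the Lie algebra of that torus. Only finitely many subalgebras of $\mathfrak r_{\mathbb C}$ contain $\mathfrak t_{\mathbb C}$. Choose $r_2$ close to 1 so that it normalises none of them except the ideals. The Zariski closure of $\langle r_1,r_2\rangle$ then has as complexified Lie algebra an ideal containing $\mathfrak t_{\mathbb C}$, which must be $\mathfrak r_{\mathbb C}$.

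By Lemma 5 the eigenvalues of $\operatorname{ad}Z$ are even. So $\mathfrak h$ is generated, as an $\mathfrak s$-module, by its zero weight space $\mathfrak r$. The Zariski closure of $\rho(\Gamma)$ thus has Lie algebra $\mathfrak h$ and meets every component of $H$. It equals $H$. ∎

### Proof of Corollary E

Suppose ρ is irreducible and not Zariski dense. Since $\mathrm{SO}(p,q)$ is Zariski connected, $\mathfrak h_{nc}\ne\mathfrak g$. The vectors annihilated by $\mathfrak h_{nc}$ form a proper ρ-invariant subspace, which must be zero. By Theorem B, $q=p+1$, and $\mathfrak h_{nc}$ is either a principal $\mathfrak{sl}_2$ or $\mathfrak g_2\subset\mathfrak{so}(3,4)$.

Keep the notation of the proof of (3). In both cases $\mathfrak s$ is principal in $\mathfrak g$. Its centraliser in the adjoint group $\mathrm{SO}(p,p+1)$ is trivial, so $\rho(\Gamma)\subset H_{nc}$.

The regular element $Z$ has attracting and repelling points $\hat x^\pm$ in the complete flag variety $\mathcal F_\Delta$. The stabiliser $N(H_{nc}\cap L)$ of $x^+$ in $H_{nc}$ fixes $\hat x^+$, because $Z$ is positive on $\mathfrak n$ and is centralised by $H_{nc}\cap L$. This gives a continuous $H_{nc}$-equivariant map $\iota:\mathbf L_H\to\mathcal F_\Delta$ with $\iota(x^\pm)=\hat x^\pm$. By Proposition 3(4), ι preserves transversality.

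The triples $(\hat x^+,n\hat x^-,\hat x^-)$ with $n\in\Omega$ form a connected family of pairwise transverse triples. The one with $n=\exp X$ is positive in Lusztig's sense, so they all are. Thus $\iota\circ\xi$ sends $(a,b,c)$ to a Lusztig-positive triple. By connectedness and permutation invariance, it does so for every distinct triple. Hence ρ is Hitchin, by the theorem of Fock–Goncharov, Guichard and Labourie as stated in [Sa, Theorem 1.2].

Now let $0<d<p(2\mathsf g-2)$. The representations in $\mathcal X_d$ are irreducible and not Hitchin [Co, §1]. They are Θ-positive by Beyrer–Pozzetti [BP, Corollary 6.5], combined with [ABC, Remark 7.14] as explained in [BP]. So they are Zariski dense. ∎

## 7. A converse in the split case

In type (S), call a pairwise transverse triple $(x^+,ux^-,x^-)$ with $u\in U$ *regular* if all simple root components of $\pi(u)$ are non-zero. Equivalently, $\log u$ is a regular nilpotent element. This condition is Zariski open, and positive triples satisfy it.

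**Theorem F.** *In type (S), let $\Lambda\subset G$ be any subgroup, with Zariski closure $H$. The following are equivalent.*

1. *$\mathfrak h$ is in the list (S) of Theorem B.*
2. *$H$ is reductive and $\mathbf L_\Lambda$ contains a regular triple.*
3. *$\mathbf L_\Lambda$ is minimal and contains a regular triple.*

*Proof.* (3) ⇒ (2). The proof of Lemma 4 uses positivity of the triple only through the condition $\pi(u)\in C$. For a regular triple this holds after a choice of signs. So Λ normalises no proper parabolic subalgebra, and $H$ is reductive by [BT2].

(2) ⇒ (1). By openness there is a regular triple $(x^+,ux^-,x^-)$ of attracting points. Step 1 of Proposition 3 uses only transversality, and gives $ux^-\in Nx^-$. Since $\mathfrak p^+$ is a Borel subalgebra, $N\subset U$. Hence $u\in N$. The Jacobson–Morozov theorem in $[\mathfrak h,\mathfrak h]$ puts $\log u$ in a principal $\mathfrak{sl}_2$ of $\mathfrak g$ contained in $\mathfrak h$. Now apply Dynkin's theorem.

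(1) ⇒ (3). Proposition 3 applies to $H$. By [BL], Λ contains an element whose hyperbolic part is regular in the simple group $H^\circ$. That element is proximal on $\mathcal F$, by Proposition 3(3). So $\mathbf L_\Lambda$ is a non-empty Λ-invariant subset of the $H$-orbit $\mathbf L_H$. It is minimal by the argument for (a) ⇒ (b). It is also Zariski dense in $\mathbf L_H$. Since $\mathbf L_H$ contains a regular triple, so does $\mathbf L_\Lambda$. ∎
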